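\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmu}{\tilde\mu}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Optimal criteria for discreteness of spectrum and strict positivity
of magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kondratiev, Maz'ya and Shubin characterized the magnetic Schr\"odinger operators with
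discrete spectrum by means of the local energy of the magnetic field and the integral of
the scalar potential outside sets of negligible capacity. Their notion of negligibility
contains a small dimensional constant. We prove that this constant may be any number in
$(0,1)$, and no larger. This answers the magnetic version of a question of Gelfand.

More generally, we find all negligibility conditions, monotone in the magnetic energy, for
which the criterion is true. The exact threshold is the least capacity of the support of a
function on the cube whose Rayleigh quotient is at most a given number. The borderline cases
are settled, and the vector potential need only be locally square integrable. We also find
the exact range of constants in the strict positivity criterion.
\end{abstract}

\section{Introduction and main results}\label{S:intro}

This paper concerns the operator
\[
H_{a,V}=(-i\nabla+a)^2+V
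\]
in $L^2(\R^n)$, $n\ge2$, with a real vector potential $a$ and a scalar potential $V$. Our
only standing assumptions are
\begin{equation}\label{E:standing}
a\in L^2_{loc}(\R^n),\qquad 0\le V\in L^1_{loc}(\R^n).
\end{equation}
Put $\nabla_au=\nabla u+iau$ and
\[
h_{a,V}(u)_G=\int_G\bigl(|\nabla_au|^2+V|u|^2\bigr)\,dx .
\]
The form $h_{a,V}(u)=h_{a,V}(u)_{\R^n}$ is closable on $C_c^\infty(\R^n)$, see \cite{LS},
and its closure defines $H_{a,V}$. The spectrum is called \emph{discrete} if the resolvent
is compact.

We write $Q_d$ for a closed cube of edge $d$ with edges parallel to the axes, and
$Q=[-\frac12,\frac12]^n$. The notation $Q_d\to\infty$ means that the center tends to
infinity while $d$ stays fixed. The Wiener capacity of a compact set $F\subset Q_d$ is
\[
\capa(F)=\inf\Bigl\{\int_D|\nabla\psi|^2dx:\ \psi\in\Lip_c(D),\ \psi|_F=1\Bigr\},
\]
where $D=\R^n$ if $n\ge3$, and $D$ is the interior of the concentric square $Q_{2d}$ if
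$n=2$. For $\ga\ge0$ the Molchanov functional is
\[
M_\ga(Q_d;V)=\inf\Bigl\{\int_{Q_d\setminus F}V\,dx:\ F\subset Q_d\text{ compact},\
\capa(F)\le\ga\capa(Q_d)\Bigr\}.
\]
The competing sets $F$ are called negligible. Note that $M_\ga$ is nonincreasing in $\ga$.

Consider first the case $a=0$. A.~Molchanov \cite{Mol} proved that, for a sufficiently small
constant $\ga>0$, the spectrum is discrete if and only if $M_\ga(Q_d;V)\to+\infty$ as
$Q_d\to\infty$, for every $d$. In 1953 I.~M.~Gelfand asked for the best constant. The answer
was found by V.~Maz'ya and M.~Shubin \cite{MS}: every $\ga\in(0,1)$ will do. They also showed
that a function $\ga(d)\in(0,1)$ gives a criterion exactly when
\begin{equation}\label{E:MS}
\limsup_{d\to0}d^{-2}\ga(d)=+\infty .
\end{equation}
For $L^p$ Poincar\'e inequalities the whole range $\ga\in(0,1)$ was reached in \cite{BB}.

To describe the magnetic case we need the bottom of the Neumann spectrum,
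\[
\mu(Q_d;H_{a,V})=\inf\bigl\{h_{a,V}(u)_{Q_d}:\ u\in\Lip(Q_d),\ \|u\|_{L^2(Q_d)}=1\bigr\},
\]
and the \emph{local energy of the magnetic field} together with its normalized version,
\[
\mu_0=\mu_0(Q_d)=\mu(Q_d;H_{a,0}),\qquad \tmu_0=d^2\mu_0 .
\]
Let
\[
f_n(t)=(1+t)^{(2-n)/2}\quad(n\ge3),\qquad f_2(t)=\bigl(1+\log(1+t)\bigr)^{-1}.
\]
V.~Kondratiev, V.~Maz'ya and M.~Shubin \cite{KMS} call a pair $(f,g)$ \emph{$n$-admissible}
if $f$ is continuous and decreasing on $[0,\infty)$, $0<f\le f_n$, $g(d)\ge d^2$, and
$g(d)\to0$ as $d\to0$. Their main result \cite[Theorem 1.2]{KMS} provides a small constant
$c=c_n>0$ with the following property. If $a\in L^\infty_{loc}$, $(f,g)$ is $n$-admissible and
\begin{equation}\label{E:KMS}
\ga=c\,f(\tmu_0)\,g(d)^{-1}d^2,
\end{equation}
then each of the conditions
\begin{gather}
\lim_{Q_d\to\infty}\bigl(\mu_0+d^{-n}M_\ga(Q_d;V)\bigr)=+\infty
\quad\text{for all small }d,\label{E:b}\\
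\liminf_{Q_d\to\infty}\bigl(\mu_0+d^{-n}M_\ga(Q_d;V)\bigr)\ge g(d)^{-1}
\quad\text{for all small }d\label{E:c}
\end{gather}
is equivalent to the discreteness of spectrum. They also proved that $f_n$ cannot be
multiplied by a function tending to infinity \cite[Theorem 1.7]{KMS}.

Later the same authors \cite{KMS2} obtained a criterion of another kind, again for locally
bounded $a$. It admits all $\ga(d)\in(0,1)$ satisfying \eqref{E:MS}, but it merges the two
fields into one effective potential, which is then minimized over gauges. As they point out
there, the criterion of \cite{KMS}, which keeps the fields apart, allows only small negligible
sets and therefore does not extend \cite{MS}.

We remove this restriction, and in fact determine all valid criteria of the form
\eqref{E:b}, \eqref{E:c} with $\ga$ nonincreasing in $\tmu_0$. The answer involves one
function, which depends on the dimension only. Below, $\|\cdot\|$ is the norm in $L^2(Q)$.

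\begin{definition}\label{D:Gamma}
For $t\ge0$ let
\begin{equation}\label{E:Gamma}
\Gamma(t)=\inf\Bigl\{\frac{\capa(\supp u)}{\capa(Q)}:\
u\in\Lip(Q)\setminus\{0\},\ \|\nabla u\|^2\le t\|u\|^2\Bigr\}.
\end{equation}
No boundary condition is imposed on $u$.
\end{definition}

\begin{definition}\label{D:C}
Let $\ga(t,d)\in[0,\infty)$ and $m(d)\in[0,+\infty]$ be defined for $t\ge0$ and small $d>0$.
Assume that $\ga$ is nonincreasing in $t$; otherwise both functions are arbitrary. We say that
$H_{a,V}$ satisfies $(C_{\ga,m})$ if, for all sufficiently small $d$,
\begin{equation}\label{E:C}
\liminf_{Q_d\to\infty}\bigl(\mu_0(Q_d)+d^{-n}M_{\ga(\tmu_0,d)}(Q_d;V)\bigr)\ge m(d).
\end{equation}
\end{definition}

Thus \eqref{E:b} and \eqref{E:c} correspond to $m\equiv+\infty$ and $m=1/g$. We denote left
limits in $t$ by $\ga(t-0,d)$, $\Gamma(t-0)$; for $t=0$ these symbols mean the value at $0$.
Here is the main theorem.

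\begin{theorem}\label{T:discr}
{\rm(i)} The condition $(C_{\ga,m})$ is sufficient for the discreteness of spectrum in the
class \eqref{E:standing} if and only if
\begin{itemize}
\item[$(S)$] for every $K>0$ there are arbitrarily small $d$ such that $m(d)>K$ and
$\ga(Kd^2,d)>Kd^2$.
\end{itemize}

{\rm(ii)} It is necessary for the discreteness of spectrum in this class if and only if
\begin{itemize}
\item[$(N)$] for all sufficiently small $d$ we have $\ga(t-0,d)<\Gamma(t)$ whenever
$0\le t<d^2m(d)$.
\end{itemize}

If $(S)$ or $(N)$ fails, then there is a counterexample with $a,V\in L^\infty_{loc}(\R^n)$.
\end{theorem}

The next theorem compares $\Gamma$ with $f_n$. Its point is that \eqref{E:main} contains no
constant factor.

\begin{theorem}\label{T:Gamma}
The function $\Gamma$ is continuous and nonincreasing, $\Gamma(0)=1$, and
\begin{equation}\label{E:main}
\Gamma(t)\ge f_n(t)\qquad\text{for all }t\ge0,\ n\ge2 .
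\end{equation}
The ratio $\Gamma(t)/f_n(t)$ has a finite limit as $t\to\infty$. For $n=2$ this limit is
$4\pi/\capa(Q)$.
\end{theorem}

\begin{corollary}\label{C:Gelfand}
Let $0<c<1$, let $(f,g)$ be $n$-admissible, and define $\ga$ by \eqref{E:KMS}. Under the
assumptions \eqref{E:standing}, each of \eqref{E:b}, \eqref{E:c} is equivalent to the
discreteness of spectrum of $H_{a,V}$. This statement is false for every $c\ge1$.
\end{corollary}

Indeed, $(S)$ holds because $f(Kd^2)/g(d)\to\infty$ as $d\to0$. If $c<1$, then
$\ga\le cf_n<\Gamma$, which gives $(N)$. If $c\ge1$, $f=f_n$ and $g(d)=d^2$, then $(N)$ fails
at $t=0$.

\begin{remark}
Take $\ga(t,d)=\ga(d)f_n(t)$ or $\ga(d)\Gamma(t)$, with $0<\ga(d)<1$, and $m\equiv+\infty$.
Then $(N)$ holds and $(S)$ reduces to \eqref{E:MS}. For $a=0$ we recover the Maz'ya--Shubin
criterion for cubes and locally integrable potentials.
\end{remark}

A constant $\ga$ separates the two fields completely. In this case Theorems \ref{T:discr} and
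\ref{T:Gamma} give the following.

\begin{corollary}\label{C:const}
Let $0<c<1$. The spectrum of $H_{a,V}$ is discrete if and only if
\[
\lim_{d\to0}\ \liminf_{Q_d\to\infty}\bigl(\mu_0(Q_d)+d^{-n}M_c(Q_d;V)\bigr)=+\infty .
\]
In that case the lower limit is at least $\tau(c)d^{-2}$ for small $d$, where
$\tau(c)=\min\{t:\Gamma(t)\le c\}\ge f_n^{-1}(c)$. The constant $\tau(c)$ cannot be increased.
\end{corollary}

We turn to positivity. The operator is \emph{strictly positive} if $H_{a,V}\ge\eps I$ for some
$\eps>0$. In \cite[Theorem 1.8]{KMS} the following equivalences were proved for some small
constants $c,\tilde c$. We find all pairs of constants for which they hold.

\begin{theorem}\label{T:pos}
Let $\tilde c>0$ and $0<c<\Gamma(\tilde c)$; for instance, let $0<c<f_n(\tilde c)$. Then the
following are equivalent.
\begin{itemize}
\item[\rm(a)] $H_{a,V}$ is strictly positive.
\item[\rm(b)] $\inf_{Q_d}\bigl(\mu_0(Q_d)+d^{-n}M_c(Q_d;V)\bigr)>0$ for some $d>0$.
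\item[\rm(c)] $\mu_0(Q_d)+d^{-n}M_c(Q_d;V)\ge\tilde c\,d^{-2}$ for all sufficiently large $d$
and all $Q_d$.
\end{itemize}
If $c\ge\Gamma(\tilde c)$, then {\rm(a)} does not imply {\rm(c)}.
\end{theorem}

\begin{remark}
We do not have a closed formula for $\Gamma$. None is needed in Corollary \ref{C:Gelfand},
because the minimum of $\Gamma/f_n$ is attained at $t=0$. The criteria are extended to arbitrary
open sets in Section \ref{S:domains}.
\end{remark}

\section{Preliminaries}\label{S:prelim}

We use the following standard facts on capacity, see \cite[Sect.~2.2]{Maz}. It is monotone and
subadditive, and $\capa(Q_d)=d^{n-2}\capa(Q)$. In its definition one may require
$0\le\psi\le1$. For compact $F\subset Q_d$ the isocapacitary inequalities hold:
\begin{equation}\label{E:iso}
\begin{aligned}
\capa(F)&\ge n(n-2)\,b_n\,(\mes F)^{(n-2)/n}, && n\ge3,\\
\capa(F)&\ge4\pi\big/\log(4d^2/\mes F), && n=2.
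\end{aligned}
\end{equation}
Here $b_n^{n/2}$ is the volume of the unit ball. The first inequality is an equality for balls.

Let $\cH$ be the completion of the real space $\Lip_c(D)$ in the norm
$\|\nabla\psi\|_{L^2(D)}$, where $D$ corresponds to the cube $Q$. By the Sobolev inequality
($n\ge3$) or the Friedrichs inequality ($n=2$),
\begin{equation}\label{E:Fried}
\int_{Q_d}\psi^2dx\le C_nd^2\int_D|\nabla\psi|^2dx,\qquad\psi\in\Lip_c(D).
\end{equation}
Hence the restriction map $\cH\to H^1(Q)$ is bounded.

We often use the diamagnetic inequality $|\nabla|u||\le|\nabla_au|$, see \cite{LL}. Rescaling
$Q_d$ to $Q$, that is, passing to $d\,a(x_0+d\,\cdot)$ and $d^2V(x_0+d\,\cdot)$, multiplies
each of $\mu$, $\mu_0$, $d^{-n}M_\ga$ by $d^2$. So it is enough to prove local estimates on $Q$.

The first lemma is an inequality of Maz'ya (\cite[Theorem 10.1.2]{Maz},
\cite[Lemma 2.1]{KMS}). We need it with an explicit constant which grows slowly with $n$.

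\begin{lemma}\label{L:zero}
Let $u\in\Lip(Q)\setminus\{0\}$, $\|\nabla u\|^2\le t\|u\|^2$, and $Z=u^{-1}(0)$. Then
$\capa(Z)\le A_nt$, where
\[
A_2=6,\qquad A_n=\Bigl(\frac n{n-1}\Bigr)^{n-1}\frac{n(n+3)}4\quad(n\ge3).
\]
If $n=3$, then moreover $\capa(Z)\le\frac{81}8\,t\,(1+2t/\pi^2)^{-1}$.
\end{lemma}

The other three lemmas are versions of known results, see \cite[Lemma 12.1.1]{Maz} and
\cite{KS}.

\begin{lemma}\label{L:lower}
For every $\ga\ge0$ and every cube $Q_d$,
\[
\mu(Q_d;H_{a,V})\ge\tfrac14\min\bigl\{A_n^{-1}\capa(Q)\,\ga\,d^{-2},\
d^{-n}M_\ga(Q_d;V)\bigr\}.
\]
\end{lemma}

\begin{lemma}\label{L:cut}
If $\mu(Q_d;H_{a,V})\le Kd^{-2}$, then there is a Lipschitz function $v$, supported in the
interior of $Q_d$, such that $\|v\|_{L^2}=1$ and $h_{a,V}(v)\le K'd^{-2}$. Here $K'$ depends
only on $n$ and $K$.
\end{lemma}

\begin{lemma}\label{L:loc}
{\rm(i)} If the spectrum is discrete, then $\mu(Q_d;H_{a,V})\to+\infty$ as $Q_d\to\infty$,
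for every $d>0$.

{\rm(ii)} Suppose that for every $K$ there is a tiling of $\R^n$ by equal cubes $Q_d$ such that
$\mu(Q_d;H_{a,V})\ge K$ for all but finitely many of them. Then the spectrum is discrete.
\end{lemma}

All four lemmas are proved in the Appendix under the assumptions \eqref{E:standing}.

\section{Discreteness of spectrum: sufficiency}\label{S:suff}

Given Lemma \ref{L:loc}, this part follows the argument of \cite[Sect.~3]{KMS}.

\begin{proposition}\label{P:suff}
If $(S)$ holds, then $(C_{\ga,m})$ implies that the spectrum is discrete.
\end{proposition}

\begin{proof}
Given $K$, choose $d$ as in $(S)$ and so small that \eqref{E:C} holds. Every distant cube $Q_d$
satisfies $\mu_0+d^{-n}M_{\ga(\tmu_0,d)}>K$. If $\mu_0\ge K/2$, then
$\mu(Q_d;H_{a,V})\ge K/2$. Otherwise
\[
d^{-n}M_{\ga(\tmu_0,d)}(Q_d;V)>K/2,\qquad\ga(\tmu_0,d)\ge\ga(Kd^2,d)>Kd^2,
\]
and Lemma \ref{L:lower} gives $\mu(Q_d;H_{a,V})\ge\frac K4\min\{\capa(Q)/A_n,\frac12\}$. Since
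$K$ is arbitrary, Lemma \ref{L:loc}(ii) applies.
\end{proof}

\section{Discreteness of spectrum: necessity}\label{S:nec}

The necessity rests on the continuity of $\Gamma$ (Lemma \ref{L:relax} below) and on the
following local estimate.

\begin{proposition}\label{P:local}
Let $T\ge0$ and $0\le c<\Gamma(T)$. There is $C=C(n,T,c)$ such that
\[
\mu(Q_d;H_{a,V})\le C\bigl(d^{-2}+d^{-n}M_c(Q_d;V)\bigr)
\]
for all $a$, $V$ and $Q_d$ with $\tmu_0(Q_d)\le T$.
\end{proposition}

\begin{corollary}\label{C:nec}
If $(N)$ holds, then the discreteness of spectrum implies $(C_{\ga,m})$.
\end{corollary}

\begin{proof}
Fix $d$ for which the inequality in $(N)$ holds, and suppose that \eqref{E:C} fails. Then along
some sequence $Q_d\to\infty$ the numbers $M_{\ga(\tmu_0,d)}(Q_d;V)$ are bounded and
$\tmu_0\to t<d^2m(d)$. Choose $c$ with $\ga(t-0,d)<c<\Gamma(t)$, and then $T>t$ with
$c<\Gamma(T)$. Far along the sequence we have $\tmu_0\le T$ and $\ga(\tmu_0,d)\le c$, so
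$M_c(Q_d;V)$ is bounded. By Proposition \ref{P:local} so is $\mu(Q_d;H_{a,V})$, contrary to
Lemma \ref{L:loc}(i).
\end{proof}

To prove Proposition \ref{P:local} we put the problem \eqref{E:Gamma} into a form which is
stable under weak limits. Call $(u,\psi)\in H^1(Q)\times\cH$ a \emph{$t$-pair} if
\[
u\ge0,\quad\|u\|=1,\quad\|\nabla u\|^2\le t,\quad0\le\psi\le1,\quad
(1-\psi)u=0\ \text{ a.e.\ in }Q.
\]
Put $E(\psi)=\capa(Q)^{-1}\int_D|\nabla\psi|^2dx$.

\begin{lemma}\label{L:relax}
The minimum of $E(\psi)$ over all $t$-pairs is attained and equals $\Gamma(t)$. The function
$\Gamma$ is continuous and nonincreasing, and $\Gamma(0)=1$.
\end{lemma}

\begin{proof}
Monotonicity and the value at $0$ are clear from \eqref{E:Gamma}. Let $\Gamma^*(t)$ be the
infimum of $E(\psi)$ over $t$-pairs. A function $u$ from \eqref{E:Gamma} and a test function
$0\le\psi\le1$ for $\capa(\supp u)$ give the $t$-pair $(|u|/\|u\|,\psi)$. Hence
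$\Gamma^*\le\Gamma$.

A sequence of $t_k$-pairs with $t_k\to t$ and $E(\psi_k)$ bounded has a subsequence converging
weakly in $H^1(Q)\times\cH$, and so strongly in $L^2(Q)\times L^2(Q)$. The limit is a $t$-pair.
Therefore $\Gamma^*(t)$ is attained and $\Gamma^*$ is lower semicontinuous. It remains to prove
that
\begin{equation}\label{E:left}
\Gamma(t-0)\le\Gamma^*(t).
\end{equation}
Indeed, then $\Gamma=\Gamma^*$ is nonincreasing, left continuous and lower semicontinuous, hence
continuous.

Let $(u,\psi)$ be a $t$-pair and $\eta>0$. We claim that $u$ is the limit in $H^1(Q)$ of
Lipschitz functions $u_j$ with
\begin{equation}\label{E:approx}
\capa(\supp u_j)\le(E(\psi)+\eta)\capa(Q).
\end{equation}
It suffices to approximate each truncation $w=\min(u,L)$, $L>0$, in this way. Take Lipschitz
functions $w_j\to w$ in $H^1(Q)$ with $0\le w_j\le L$, and $\psi_j\in\Lip_c(D)$ with
$\psi_j\to\psi$ in $\cH$. For $0<\theta<1$ we have, in $H^1(Q)$,
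\[
\bigl(w_j-L\theta^{-1}(1-\psi_j)\bigr)_+\longrightarrow
\bigl(w-L\theta^{-1}(1-\psi)\bigr)_+=w .
\]
On the support of the left-hand side $\psi_j\ge1-\theta$. So this support has capacity at most
$(1-\theta)^{-2}E(\psi_j)\capa(Q)$, and a small $\theta$ proves the claim.

Let $t'=\|\nabla u\|^2$. If $t'=0$, then subadditivity and Lemma \ref{L:zero} give
$\capa(Q)\le\capa(\supp u_j)+o(1)$. Hence $E(\psi)+\eta\ge1\ge\Gamma(t-0)$.

If $t'>0$, the linear functional
$\ell(\varphi)=\int_Q(\nabla u\cdot\nabla\varphi-t'u\varphi)\,dx$ satisfies $\ell(1)<0$. A fine
partition of unity therefore contains a Lipschitz function $\varphi$ with $\ell(\varphi)<0$ and
$\capa(\supp\varphi)\le\eta\capa(Q)$. For small $s>0$ the Rayleigh quotient of $u+s\varphi$ is
strictly less than $t'\le t$. The same is true of $u_j+s\varphi$ for large $j$. By
\eqref{E:approx} we get $\Gamma(t-0)\le E(\psi)+2\eta$. Letting $\eta\to0$ proves \eqref{E:left}.
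\end{proof}

\begin{proof}[Proof of Proposition \ref{P:local}]
Let $Q_d=Q$. Choose $T'>T$ and $c'>c$ with $c'<\Gamma(T')$. There is $\delta>0$ such that
\begin{equation}\label{E:delta}
\|(1-\psi)\min(w,1)\|\ge\delta
\end{equation}
for all $w\in H^1(Q)$, $\psi\in\cH$ satisfying
\[
w\ge0,\quad\|w\|=1,\quad\|\nabla w\|^2\le T',\quad0\le\psi\le1,\quad E(\psi)\le c'.
\]
Otherwise a weak limit would be a $T'$-pair with $E(\psi)\le c'$, contrary to Lemma
\ref{L:relax}.

Take $u\in\Lip(Q)$ with $\|u\|=1$ and $\|\nabla_au\|^2\le T'$. Let $F\subset Q$ be compact with
$\capa(F)\le c\capa(Q)$. Take $\psi\in\Lip_c(D)$ with $0\le\psi\le1$, $\psi|_F=1$ and
$E(\psi)\le c'$. As in \cite{KMS} we cut $u$ off on $F$, but first we truncate its modulus,
keeping the phase:
\[
u^\flat=\frac u{\max(1,|u|)},\qquad v=(1-\psi)u^\flat .
\]
Where $u\ne0$ we have $|\nabla_au|^2=|\nabla|u||^2+|u|^2|\nabla_a(u/|u|)|^2$. Hence
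$|\nabla_au^\flat|\le|\nabla_au|$ a.e. Since $|u^\flat|\le1$ and $v|_F=0$, it follows that
\[
h_{a,V}(v)_Q\le2T'+2\capa(Q)+\int_{Q\setminus F}V\,dx .
\]
By \eqref{E:delta} with $w=|u|$ we have $\|v\|\ge\delta$. It remains to divide by $\|v\|^2$ and
take the infimum over $F$.
\end{proof}

\section{Necessity: the best constant}\label{S:constant}

In this section we complete the proof of Theorem \ref{T:Gamma}. Fix $t>0$ and a function $u$
competing in \eqref{E:Gamma}. We may assume that $u\ge0$ and $\|u\|=1$. Put $F=\supp u$ and
$Z=u^{-1}(0)$. The inequality \eqref{E:main} says that
\begin{equation}\label{E:goal}
q:=\frac{\capa(Q)}{\capa(F)}\le\frac1{f_n(t)} .
\end{equation}
For large $t$ we show that $F$ has enough volume, and for small $t$ that $Z$ has little capacity.

\begin{lemma}\label{L:vol}
We have $\mes F\ge1-t/\pi^2$. Moreover, $(1+t)(\mes F)^{2/n}\ge k_n$ for $t\ge t_n$, where
\[
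(t_2,k_2)=(0.6,\,1.5),\quad(t_3,k_3)=(0.35,\,1.317),\quad(t_n,k_n)=(1,\,1.89)\ \ (n\ge4).
\]
\end{lemma}

\begin{proof}
Let $\bar u=\int_Qu\,dx$. The Cauchy--Schwarz and Poincar\'e inequalities give
\begin{equation}\label{E:mean}
\mes F\ge\bar u^2=1-\|u-\bar u\|^2\ge1-t/\pi^2 .
\end{equation}
Divide $Q$ into $N^n$ equal cubes. On one of them $u\not\equiv0$ and the Rayleigh quotient of $u$
is at most $t$. Rescaling this cube, we get $\mes F\ge N^{-n}(1-t/(\pi N)^2)$.

Put $p(x)=(1-x/\pi^2)^{2/n}$, and let $T=8$ for $n=2$, $T=9$ for $n\ge3$. If $t\le T$, then
$(1+t)(\mes F)^{2/n}\ge(1+t)p(t)$. If $t>T$, choose a power $N$ of $2$ with
$x=t/N^2\in[T/4,T]$; then $(1+t)(\mes F)^{2/n}\ge xp(x)$. The functions $(1+x)p(x)$ and $xp(x)$
are log-concave, so only the endpoints need checking. There we have the lower bounds
\[
\begin{array}{c|ccc}
 &(1+t_n)p(t_n)&\frac T4\,p(\frac T4)&Tp(T)\\[2pt]\hline
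n=2&1.502&1.59&1.51\\
n=3&1.317&1.89&1.78\\
n\ge4&1.895&1.97&2.67
\end{array}
\]
The last row is computed for $n=4$, which suffices because $p$ increases with $n$.
\end{proof}

Since $Q=F\cup Z$, subadditivity and Lemma \ref{L:zero} give
\begin{equation}\label{E:sub}
q\le1+\frac{A_nt}{\capa(F)} .
\end{equation}
We also need upper bounds for $\capa(Q)$. Let $|x|_\infty=\max_j|x^j|$. Test functions equal to
$2-2|x|_\infty$ ($n=2$) and to $(2|x|_\infty)^{2-n}$ ($n\ge3$) in $D\setminus Q$ give
\begin{equation}\label{E:capQ}
\capa(Q)\le12<4\pi\quad(n=2),\qquad\capa(Q)\le4n(n-2)\quad(n\ge3).
\end{equation}

\begin{proof}[Proof of \eqref{E:goal} for $n=2$]
If $t\ge0.6$, then \eqref{E:iso}, \eqref{E:capQ} and Lemma \ref{L:vol} give
\[
q\le\log\frac4{\mes F}\le\log\frac{8(1+t)}3<1+\log(1+t).
\]
If $t<0.6$, then $\mes F\ge0.939$, and by \eqref{E:sub} and \eqref{E:iso}
\[
q-1\le\frac{6t}{4\pi}\log\frac4{0.939}<0.7\,t\le t-\frac{t^2}2\le\log(1+t).\qedhere
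\]
\end{proof}

\begin{proof}[Proof of \eqref{E:goal} for $n\ge4$]
We have $b_4=\pi/\sqrt2$ and
\[
b_n=\pi\,\bigl((n/2)!\bigr)^{-2/n}\ge\frac{4\pi}{n+2}.
\]
Here we used $x!\le((x+1)/2)^x$ for $x=n/2$, which follows by induction from the cases $x=1$ and
$x=3/2$.

Let $t\ge1$. By \eqref{E:iso}, \eqref{E:capQ} and Lemma \ref{L:vol},
\[
q\le\frac4{b_n}\Bigl(\frac{1+t}{1.89}\Bigr)^{(n-2)/2}\le(1+t)^{(n-2)/2},
\]
because $4/b_4<1.81$ and $(n+2)/\pi\le1.89^{(n-2)/2}$ for $n\ge5$.

Let $t<1$. Then $\mes F\ge0.89$. For $n=4$ we get from \eqref{E:iso}
\[
\frac{A_4}{\capa(F)}\le\frac{448/27}{4\sqrt2\,\pi\sqrt{0.89}}<1 .
\]
For $n\ge5$ we use $A_n\le en(n+3)/4$ and $(n+3)(n+2)\le\frac{56}9(n-2)^2$ to get
\[
\frac{A_n}{\capa(F)}\le\frac{e\,(n+3)(n+2)}{0.89\cdot16\pi\,(n-2)}<\frac{n-2}2 .
\]
In both cases \eqref{E:sub} gives $q\le1+\frac{n-2}2t\le(1+t)^{(n-2)/2}$.
\end{proof}

In dimension three \eqref{E:sub} is too weak. We refine it by taking into account the mutual
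energy of the parts of the equilibrium charge of $Q$ which lie on $F$ and off $F$.

\begin{proof}[Proof of \eqref{E:goal} for $n=3$]
Write $\rho(X)=\capa(X)/(4\pi)$ and $R=\rho(Q)$. We first recall a bound from \cite{PS}. The
surface at distance $r$ from $Q$ has area
\[
S(r)=6+6\pi r+4\pi r^2=4\pi\bigl((r+\tfrac34)^2-\tfrac9{16}\xi\bigr),\qquad
\xi=1-\tfrac8{3\pi}.
\]
Test functions depending only on $r$ give $\capa(Q)^{-1}\ge\int_0^\infty dr/S(r)$. Hence
$R^{-1}\ge\frac43(1+\xi/3+\xi^2/5)$, and $R<0.711$.

By \eqref{E:iso}, $\rho(F)^2\ge0.3848\,(\mes F)^{2/3}$. If $t\ge0.35$, then Lemma \ref{L:vol}
gives $(1+t)\rho(F)^2\ge0.3848\cdot1.317>0.711^2$, which proves \eqref{E:goal}.

Now let $t<0.35$. On this interval
\begin{equation}\label{E:sqrt}
\sqrt{1+t}\ge1+0.46\,t .
\end{equation}
Suppose that $q>\sqrt{1+t}$. By \eqref{E:mean} we have $\rho(F)^2\ge0.3848\cdot0.976>\frac38$.
Therefore
\begin{equation}\label{E:R}
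R^2>\tfrac38(1+t).
\end{equation}
Together with \eqref{E:sqrt} and the last assertion of Lemma \ref{L:zero}, this yields
\begin{equation}\label{E:Z}
\frac R{\rho(Z)}\ge\frac{0.76\,(1+0.46\,t)(1+0.2\,t)}t\ge\frac{0.76}t+\frac12
\ge1+\frac1{1.71\,t}.
\end{equation}

For measures $\nu,\nu'$ put $I(\nu,\nu')=\iint|x-x'|^{-1}d\nu(x)\,d\nu'(x')$. We use two
classical facts \cite{Lan}. First, $I(\nu,\nu)\ge1/\rho(X)$ for every probability measure $\nu$
on a compact set $X$. Second, the equilibrium probability measure $\sigma$ of $Q$ is unique, and
$\int|x-x'|^{-1}d\sigma(x')=1/R$ at every $x\in Q$, since all points of a cube are regular.

The measure $\sigma$ is not concentrated on $F$, because $q>1$. It is not concentrated on $Z$, by
\eqref{E:Z}. Hence
\[
(1+y)\sigma=\sigma_1+y\sigma_2,\qquad0<y<\infty,
\]
where $\sigma_1$ and $\sigma_2$ are probability measures on $F$ and on $Q\setminus F\subset Z$.
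Put $\kappa=R\,I(\sigma_1,\sigma_2)$. Integrating the potential of $\sigma$ against $\sigma_1$
and $\sigma_2$, we obtain
\[
R\,I(\sigma_1,\sigma_1)=1+y(1-\kappa),\qquad R\,I(\sigma_2,\sigma_2)=1+\frac{1-\kappa}y .
\]
The first quantity is at least $q$, and the second is at least $R/\rho(Z)$. So \eqref{E:Z} gives
$\kappa<1$ and
\begin{equation}\label{E:y}
y\le1.71\,t\,(1-\kappa),\qquad q\le1+1.71\,t\,(1-\kappa)^2 .
\end{equation}

By symmetry the barycenter of $\sigma$ is $0$. So the barycenters $e_j$ of $\sigma_j$ satisfy
$e_1=-ye_2$. Since $|x|^2\le\frac34$ on $Q$,
\[
\iint|x-x'|^2d\sigma_1d\sigma_2\le\tfrac32+2y|e_2|^2\le\tfrac32(1+y).
\]
By Jensen's inequality and \eqref{E:R},
\begin{equation}\label{E:kappa}
\kappa\ge R\,\bigl(\tfrac32(1+y)\bigr)^{-1/2}\ge\frac12\sqrt{\frac{1+t}{1+y}} .
\end{equation}
As $y\le1.71\,t$ and $t<0.35$, this gives $\kappa\ge0.45$. Then $y\le t$ by \eqref{E:y}, and
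\eqref{E:kappa} improves to $\kappa\ge\frac12$. Now \eqref{E:y} and \eqref{E:sqrt} give
$q\le1+0.43\,t<\sqrt{1+t}$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:Gamma}]
Only the limit remains. Take coordinates in which $Q=[0,1]^n$, and let
$s=\frac\pi2\sqrt{n/t}\le1$. The function equal to $\prod_j\cos(\pi x^j/2s)$ on $[0,s]^n$ and to
$0$ elsewhere has Rayleigh quotient $t$.

For $n=2$ and large $t$ this gives
\[
\Gamma(t)\capa(Q)\le\frac{2\pi}{\log(1/(4s))}\sim\frac{4\pi}{\log t}.
\]
The matching lower bound follows from \eqref{E:iso} and Lemma \ref{L:vol}.

For $n\ge3$ it gives $\Gamma(t)\le s^{n-2}$, so $G(t)=t^{(n-2)/2}\Gamma(t)$ is bounded. The
subdivision used in Lemma \ref{L:vol} shows that $\Gamma(N^2t)\ge N^{2-n}\Gamma(t)$. Taking
$N=\lceil\sqrt{t'/t}\,\rceil$ and using monotonicity, we get
$\liminf_{t'\to\infty}G(t')\ge G(t)$ for every $t>0$. Thus $G(t)\to\sup G$ as $t\to\infty$.
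\end{proof}

\section{Necessity and sufficiency: precision}\label{S:precision}

Here we construct the counterexamples required in Theorem \ref{T:discr}. Both use an averaging
effect familiar from homogenization: a rapidly oscillating vector potential acts like a scalar
potential.

\begin{lemma}\label{L:osc}
Let $U$ be a unit cube, $0\le W\in L^\infty(U)$ and $\eta>0$. There is a measurable vector
potential $a$ on $U$ such that $|a|^2\le2W$ and
\[
\Bigl|\int_P\bigl(|\nabla_av|^2-|\nabla v|^2-W|v|^2\bigr)dx\Bigr|\le\eta\|v\|^2_{H^1(U)}
\]
for all $v\in H^1(U)$ and all boxes $P\subset U$ with edges parallel to the axes.
\end{lemma}

\begin{proof}
Take $a=(\sqrt{2W}\cos Nx^2,0,\dots,0)$, where $x^2$ is the second coordinate. The integral equals
\[
\int_PW|v|^2\cos(2Nx^2)\,dx
+2\operatorname{Im}\int_P\sqrt{2W}\,\bar v\,\partial_1v\,\cos(Nx^2)\,dx .
\]
It suffices to show that this tends to $0$ along any sequence $N\to\infty$, $P=P_N$, $v=v_N$ with
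$\|v_N\|_{H^1(U)}=1$. Passing to a subsequence, we may assume that $v_N$ converges in $L^2(U)$ and
that the indicator functions $1_{P_N}$ converge a.e. The first term then tends to $0$ by the
Riemann--Lebesgue lemma.

In the second term the factor $1_{P_N}\sqrt{2W}\,\bar v_N$ converges in $L^2(U)$. With an
arbitrarily small error for large $N$, we can replace it by a fixed smooth function $\varphi$
supported in the interior of $U$. Finally,
\[
\int_U\varphi\,\partial_1v_N\cos(Nx^2)\,dx=-\int_U\partial_1\varphi\;v_N\cos(Nx^2)\,dx\to0 .
\qedhere
\]
\end{proof}

Let $U_1,U_2,\dots$ be a tiling of $\R^n$ by unit cubes.

\begin{proposition}\label{P:extremal}
Let $d_j>0$ and $t_j\ge0$, $j=1,2,\dots$, be given. There is an operator $H_{a,V}$ with
$a,V\in L^\infty_{loc}$ and discrete spectrum, which has the following property. For every $j$
there are arbitrarily distant cubes $Q_{d_j}$ on which $M_{\Gamma(t_j)}(Q_{d_j};V)=0$ and
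\[
\tmu_0<t_j\ \text{ if }t_j>0,\qquad\tmu_0=0\ \text{ if }t_j=0 .
\]
\end{proposition}

\begin{proof}
Let $(u,\psi)$ be a minimizing $t$-pair from Lemma \ref{L:relax}, and let $S=\{u>0\}$. Take
$\psi_k\in\Lip_c(D)$ converging to $\psi$ in $\cH$ and a.e.\ on $Q$. By Egorov's theorem there are
compact sets $F\subset S$, with $\mes(S\setminus F)$ as small as we wish, on which $\psi_k\to1$
uniformly. Each of them satisfies
\[
\capa(F)\le E(\psi)\capa(Q)=\Gamma(t)\capa(Q).
\]

Renumber the pairs $(d_j,t_j)$ so that each occurs infinitely often. Choose disjoint cubes
$Q^{(j)}$ of edge $d_j$ whose distances from the origin tend to infinity. Transfer the above
objects, with $t=t_j$, to $Q^{(j)}$ by similarity. We obtain functions $u_j$ and sets
$F_j\subset S_j\subset Q^{(j)}$, and we arrange that $\mes(S_j\setminus F_j)\le2^{-j}$. Put
\[
V=|x|^2\,1_{\bigcup F_j},\qquad W=|x|^2\,1_{\R^n\setminus\bigcup S_j}.
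\]
On each $U_k$ define $a$ by Lemma \ref{L:osc} with $\eta=\frac12$.

We have $V+W=|x|^2$ outside the set $X=\bigcup(S_j\setminus F_j)$, which has finite measure. If
$\|v\|_{L^2(U_k)}=1$, then
\[
h_{a,V}(v)_{U_k}+\tfrac12\ge\tfrac12\int_{U_k}|\nabla v|^2dx+\int_{U_k\setminus X}|x|^2|v|^2dx .
\]
Suppose that the left-hand side stays bounded along a sequence $k\to\infty$, $v=v_k$. Then
$\int_{U_k\setminus X}|v_k|^2dx\to0$. Also $\int_{U_k\cap X}|v_k|^2dx\to0$ by the Sobolev and
H\"older inequalities, because $\mes(U_k\cap X)\to0$. This contradicts the normalization. Hence
$\mu(U_k;H_{a,V})\to\infty$, and the spectrum is discrete by Lemma \ref{L:loc}(ii).

Since $V=0$ on $Q^{(j)}\setminus F_j$, we have $M_{\Gamma(t_j)}(Q^{(j)};V)=0$. Next, $au_j=0$
a.e.\ and $u_j$ is real. So for a constant $s\ge0$, with all integrals over $Q^{(j)}$,
\[
\mu_0(Q^{(j)})\le\frac{\int|\nabla_a(u_j+s)|^2dx}{\int(u_j+s)^2dx}
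\le\frac{t_jd_j^{-2}\int u_j^2\,dx+s^2\int|a|^2dx}{\int u_j^2\,dx+2s\int u_j\,dx}.
\]
Take $s=0$ if $t_j=0$, and a small $s>0$ if $t_j>0$.
\end{proof}

The second example is a magnetic counterpart of \cite[Theorem 2.7]{MS}. Its scalar potential lives
on small balls of the critical size studied in \cite{CM}.

\begin{proposition}\label{P:holes}
For every $K>0$ there is an operator $H_{a,V}$ with $a,V\in L^\infty_{loc}$ whose spectrum is not
discrete, although for all sufficiently small $d$
\[
\liminf_{Q_d\to\infty}\mu_0(Q_d)>K,\qquad\lim_{Q_d\to\infty}M_{Kd^2}(Q_d;V)=+\infty .
\]
\end{proposition}

\begin{proof}
On $U_j$ define $a$ by Lemma \ref{L:osc} with $W=K+1$ and $\eta=1/j$. Fix $d\le1$. Every
$v\in\Lip(Q_d)$ extends to $\R^n$ with $H^1$ norm at most $C(n,d)\|v\|_{H^1(Q_d)}$. Applying the
lemma to the boxes $Q_d\cap U_j$, we get
\[
h_{a,0}(v)_{Q_d}\ge(1-o(1))\int_{Q_d}\bigl(|\nabla v|^2+(K+1)|v|^2\bigr)dx
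\]
as $Q_d\to\infty$, uniformly in $v$. This proves the assertion on $\mu_0$.

Let $L>0$ be a constant to be chosen. Divide $U_j$ into equal cubic cells $Y$ of edge $\eps=1/j$.
Let $B_Y$ be the closed ball, concentric with $Y$, whose capacity relative to the open ball
inscribed in $Y$ equals $L\eps^n$. Let $\psi_Y$ be the corresponding capacitary potential. The
radius of $B_Y$ is $o(\eps)$ as $j\to\infty$, because $L\eps^n=o(\eps^{n-2})$. Put $V=j/\mes B_Y$
on each $B_Y\subset U_j$, and $V=0$ elsewhere.

On $U_j$ the function $w=1-\sum_Y\psi_Y$ satisfies $0\le w\le1$, $Vw=0$ and
$\int|\nabla w|^2dx=L$. So $h_{a,V}(w)_{U_j}\le L+2(K+1)$. By the Friedrichs inequality
$\int_{U_j}(1-w)^2dx=O(\eps^2)$. Thus $\mu(U_j;H_{a,V})$ is bounded, and the spectrum is not
discrete by Lemma \ref{L:loc}(i).

Suppose that along a sequence $Q_d\to\infty$ there are compact sets $F\subset Q_d$ such that
$\capa(F)\le Kd^n\capa(Q)$ and $\int_{Q_d\setminus F}V\,dx$ is bounded. Then
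$\mes(F\cap B_Y)/\mes B_Y\to1$, uniformly over the cells $Y\subset Q_d$. Apply \eqref{E:iso} in the
cube $Y$ and compare with the explicit capacity of a spherical condenser. For distant cubes this
gives $\capa(F\cap Y)\ge L\eps^n/2$; when $n=2$, this capacity is relative to the doubled cell.

Let $\psi$ be a real test function for $\capa(F)$. Lemma \ref{L:zero}, rescaled to $Y$ and applied
to $1-\psi$, gives
\[
\int_Y(1-\psi)^2dx\le\frac{2A_n}L\int_Y|\nabla\psi|^2dx .
\]
For distant $Q_d$ the cells $Y\subset Q_d$ cover the concentric cube $Q_{d/2}$. We sum over these
cells, use $1\le2(1-\psi)^2+2\psi^2$ and \eqref{E:Fried}, and minimize over $\psi$. The result is
\[
(d/2)^n\le\Bigl(\frac{4A_n}L+2C_nd^2\Bigr)Kd^n\capa(Q).
\]
With $L=2^{n+3}A_nK\capa(Q)$ this is false for all sufficiently small $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:discr}]
The ``if'' parts are Proposition \ref{P:suff} and Corollary \ref{C:nec}.

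Suppose that $(S)$ fails. Then there is $K$ such that every small $d$ satisfies $m(d)\le K$ or
$\ga(Kd^2,d)\le Kd^2$. Take the operator from Proposition \ref{P:holes}. In the first case
\eqref{E:C} follows from the bound on $\mu_0$. In the second case $\ga(\tmu_0,d)\le Kd^2$ on
distant cubes, so the left-hand side of \eqref{E:C} is infinite. Thus $(C_{\ga,m})$ holds, but the
spectrum is not discrete.

Suppose that $(N)$ fails. Then there are $d_j\to0$ and $0\le t_j<d_j^2m(d_j)$ with
$\ga(t_j-0,d_j)\ge\Gamma(t_j)$. Take the operator from Proposition \ref{P:extremal}. On the cubes
provided there $\ga(\tmu_0,d_j)\ge\Gamma(t_j)$, so $M_{\ga(\tmu_0,d_j)}=0$. For $d=d_j$ the
left-hand side of \eqref{E:C} is therefore at most $t_jd_j^{-2}<m(d_j)$. Thus the spectrum is
discrete, but $(C_{\ga,m})$ fails.
\end{proof}

\section{Positivity}\label{S:pos}

\begin{proof}[Proof of Theorem \ref{T:pos}]
Clearly (c) implies (b).

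Assume (b), and let $\varkappa>0$ be a lower bound for the infimum. On each cube $Q_d$ either
$\mu_0\ge\varkappa/2$ or $d^{-n}M_c\ge\varkappa/2$. By Lemma \ref{L:lower}, $\mu(Q_d;H_{a,V})$ has
a positive lower bound independent of the cube. Summation over a tiling gives (a).

Suppose that (c) fails. Then there are cubes $Q_d$, with $d$ arbitrarily large, on which
$\tmu_0<\tilde c$ and $d^{-n}M_c<\tilde c\,d^{-2}$. Proposition \ref{P:local} with $T=\tilde c$
gives $\mu(Q_d;H_{a,V})\le C(1+\tilde c)d^{-2}$. By Lemma \ref{L:cut} the bottom of the spectrum is
$O(d^{-2})$ along these $d$, hence is $0$. So (a) implies (c).

Finally, let $c\ge\Gamma(\tilde c)$. The operator from Proposition \ref{P:extremal} with $d_j=j$,
$t_j=\tilde c$ violates (c). Its spectrum is discrete. Zero is not an eigenvalue, since by the
diamagnetic inequality an eigenfunction would have constant modulus. Hence this operator is
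strictly positive.
\end{proof}

\section{Operators in domains}\label{S:domains}

Let $\Omega\subset\R^n$ be open, $a\in L^2_{loc}(\Omega)$ and $0\le V\in L^1_{loc}(\Omega)$.
Nothing is assumed near $\partial\Omega$. Define $H_{a,V}$ in $L^2(\Omega)$ by closing the form
from $C_c^\infty(\Omega)$. Following \cite[Sect.~7]{KMS}, in the definitions of $\mu$ and $\mu_0$
we use only functions vanishing near $Q_d\setminus\Omega$, and in the definition of $M_\ga$ only
sets $F\supset Q_d\setminus\Omega$. An infimum over the empty set is $+\infty$. If $\mu_0=+\infty$,
the sum in \eqref{E:C} is $+\infty$.

\begin{theorem}
With these conventions, $(C_{\ga,m})$ is sufficient for the discreteness of spectrum in
$L^2(\Omega)$ if $(S)$ holds, and necessary if $(N)$ holds. For $0<c<\Gamma(\tilde c)$ the
conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem \ref{T:pos} remain equivalent.
\end{theorem}

\begin{proof}
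Three points need checking. In the proof of Lemma \ref{L:lower}, the set $F=\{|u|\le\frac12\}$
contains $Q\setminus\Omega$. In Lemma \ref{L:cut} and Proposition \ref{P:local}, the new test
function vanishes wherever $u$ does, so it is admissible. In Lemma \ref{L:loc}(ii), we get
precompactness in $L^1_{loc}(\Omega)$, while the $L^p$ bound holds on all of $\Omega\cap B$ after
extension by zero. Together these give precompactness in $L^2(\Omega\cap B)$. The remaining
arguments in Sections \ref{S:suff}, \ref{S:nec} and \ref{S:pos} are unchanged.
\end{proof}

\section*{Appendix: Proofs of Lemmas \ref{L:zero}--\ref{L:loc}}

\begin{proof}[Proof of Lemma \ref{L:zero}]
Take coordinates in which $Q=[0,1]^n$, and let $\lambda=\max(2,n-1)$. Extend $f\in\Lip([0,1])$ to
a Lipschitz function $\cE f$ on $\R$ by
\[
\cE f\Bigl(-\frac x\lambda\Bigr)=f(x)\cos\frac{\pi x}2,\qquad
\cE f\Bigl(1+\frac{1-x}\lambda\Bigr)=f(x)\sin\frac{\pi x}2,\qquad0\le x\le1,
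\]
and by $0$ outside $[-1/\lambda,1+1/\lambda]$. Since $\cos^2+\sin^2=1$, we have
\begin{align*}
\int_\R|\cE f|^2&=(1+\lambda^{-1})\int_0^1|f|^2,\\
\int_\R|(\cE f)'|^2&=(1+\lambda)\int_0^1|f'|^2+\frac{\lambda\pi^2}4\int_0^1|f|^2 .
\end{align*}
Applying $\cE$ in each variable to $\phi\in\Lip(Q)$, we get an extension $\Phi$ with
\begin{gather*}
\int_{\R^n}|\nabla\Phi|^2dx=\alpha\|\nabla\phi\|^2+\beta\|\phi\|^2,\\
\alpha=(1+\lambda)(1+\lambda^{-1})^{n-1},\qquad
\beta=\frac{n\lambda\pi^2}4(1+\lambda^{-1})^{n-1}.
\end{gather*}
As $\lambda\ge2$, the function $\Phi$ vanishes outside the interior of the doubled cube.

We may assume that $u\ge0$ and $\|u\|=1$. Take $\phi=1-ku$ with
$k=\beta\bar u/(\alpha t+\beta)$, where $\bar u=\int_Qu\,dx$. Then $\Phi=1$ on $Z$. The Poincar\'e
inequality gives $1-\bar u^2\le t/\pi^2$, so
\[
\capa(Z)\le\alpha k^2t+\beta(1-2k\bar u+k^2)
=\frac{\alpha t+\beta(1-\bar u^2)}{1+\alpha t/\beta}
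\le\frac{(\alpha+\beta/\pi^2)\,t}{1+\alpha t/\beta}.
\]
Here $\alpha+\beta/\pi^2=A_n$. For $n=3$ we have $A_3=81/8$ and $\alpha/\beta=2/\pi^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:lower}]
Let $Q_d=Q$, $u\in\Lip(Q)$, $\|u\|=1$, and $F=\{|u|\le\frac12\}$. The function $(|u|-\frac12)_+$
vanishes on $F$ and has norm at least $\frac12$. By Lemma \ref{L:zero} and the diamagnetic
inequality, $\capa(F)\le4A_nh_{a,V}(u)_Q$. This gives the required bound if
$\capa(F)>\ga\capa(Q)$. Otherwise
$h_{a,V}(u)_Q\ge\frac14\int_{Q\setminus F}V\,dx\ge\frac14M_\ga(Q;V)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:cut}]
Let $Q_d=Q$. Take $u\in\Lip(Q)$ with $\|u\|=1$ and $h_{a,V}(u)_Q\le K+1$. By the diamagnetic and
Sobolev inequalities, $\|u\|_{L^p(Q)}\le C(n,K)$ for some $p=p(n)>2$. By H\"older's inequality
there is $s=s(n,K)<1$ such that $\int_{sQ}|u|^2dx\ge\frac12$. Fix a Lipschitz function
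$0\le\chi\le1$ which equals $1$ on $sQ$ and is supported in the interior of $Q$. Then
$v=\chi u/\|\chi u\|$ satisfies $h_{a,V}(v)\le4(K+1)+4\|\nabla\chi\|_\infty^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:loc}]
The spectrum is discrete if and only if the form domain is compactly embedded in $L^2$. By
mollification, this domain contains all compactly supported Lipschitz functions.

(i) If $\mu(Q_d;H_{a,V})$ is bounded along a sequence $Q_d\to\infty$, then Lemma \ref{L:cut} gives
an orthonormal sequence with bounded energy. So the embedding is not compact.

(ii) We must show that $\mathcal L=\{u\in C_c^\infty:\ h_{a,V}(u)+\|u\|_{L^2}^2\le1\}$ is
precompact in $L^2$. Summing over the tiling, we see that the integral of $|u|^2$ outside some ball
$B$, depending only on $K$, is at most $1/K$ for all $u\in\mathcal L$. So it suffices to prove
precompactness in $L^2(B)$.

Since $a\in L^2(B)$, the gradients $\nabla u=\nabla_au-iau$ are bounded in $L^1(B)$. Hence
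$\mathcal L$ is precompact in $L^1(B)$. The functions $|u|$ are bounded in $H^1$, so $\mathcal L$
is bounded in $L^p(B)$ for some $p>2$. Interpolation between $L^1$ and $L^p$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} F.~Bozzola, L.~Brasco, Capacitary inradius and Poincar\'e--Sobolev inequalities,
arXiv:2405.19786.

\bibitem{CM} D.~Cioranescu, F.~Murat, A strange term coming from nowhere, in: \emph{Topics in the
Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.

\bibitem{KMS} V.~Kondratiev, V.~Maz'ya, M.~Shubin, Discreteness of spectrum and strict positivity
criteria for magnetic Schr\"odinger operators, \emph{Comm. Partial Differential Equations}
\textbf{29} (2004), 489--521; arXiv:math/0206140.

\bibitem{KMS2} V.~Kondratiev, V.~Maz'ya, M.~Shubin, Gauge optimization and spectral properties of
magnetic Schr\"odinger operators, \emph{Comm. Partial Differential Equations} \textbf{34} (2009);
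arXiv:math/0601057.

\bibitem{KS} V.~Kondratiev, M.~Shubin, Discreteness of spectrum for the magnetic Schr\"odinger
operators, \emph{Comm. Partial Differential Equations} \textbf{27} (2002), 477--525.

\bibitem{Lan} N.~S.~Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{LS} H.~Leinfelder, C.~G.~Simader, Schr\"odinger operators with singular magnetic vector
potentials, \emph{Math. Z.} \textbf{176} (1981), 1--19.

\bibitem{LL} E.~H.~Lieb, M.~Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{Maz} V.~G.~Maz'ya, \emph{Sobolev Spaces}, Springer, 1985.

\bibitem{MS} V.~Maz'ya, M.~Shubin, Discreteness of spectrum and positivity criteria for
Schr\"odinger operators, \emph{Ann. of Math.} \textbf{162} (2005), 919--942; arXiv:math/0305278.

\bibitem{Mol} A.~M.~Molchanov, On conditions for discreteness of the spectrum of self-adjoint
differential equations of the second order (Russian), \emph{Trudy Moskov. Mat. Obshch.}
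\textbf{2} (1953), 169--199.

\bibitem{PS} G.~P\'olya, G.~Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics},
Princeton Univ. Press, 1951.

\end{thebibliography}

\end{document}
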